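\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{innerthm}{Theorem}
\newenvironment{mainthm}[1]
  {\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prb}[thm]{Problem}
\newtheorem{qst}[thm]{Question}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Rig}{\mathrm{Rig}_\omega}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}

\title{Recognizing Burnside rigs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the countable rigs occurring as Burnside rigs of distributive
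categories form a complete analytic set. Hence no list of first-order
conditions, finite or infinite, characterizes them, which gives a negative
answer to a problem of Schanuel. We also show that there is a countable rig
which is not a Burnside rig, although one of its ultrapowers is.
\end{abstract}

Objects of a category can often be added and multiplied like numbers. If $\cC$
is a distributive category\footnote{We follow the usage of \cite{Sch}; these
are the lextensive categories of \cite{CLW}. A category with finite sums is
\emph{extensive} if the sum functor $\cC_{/X}\times\cC_{/Y}\to\cC_{/X+Y}$ is
always an equivalence, and \emph{distributive} if it also has finite limits.
All categories are taken to be small.}, then its isomorphism classes form a
rig\footnote{A rig is a commutative semiring with $0$ and $1$.} $B(\cC)$ under
coproduct and product. A rig isomorphic to some $B(\cC)$ is called a
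\emph{Burnside rig}.

Finite sets give $\NN$, and finite $G$-sets give the positive part of the
Burnside ring of $G$. Schanuel showed that bounded polyhedra give
$\NN[x]/(x=2x+1)$, where $x$ is the open interval \cite{Sch}. The rig
$\NN[x]/(x=x^2+1)$ underlies Blass's bijection between binary trees and
seven-tuples of them \cite{Bla}, and other fixed point equations are treated
in \cite{Gat,FL}.

One would like to tell from a rig alone whether it comes from a category.
Call an element \emph{connected} if it is nonzero and is not a sum of two
nonzero elements. Schanuel observed that Burnside rigs have the following
properties.
\begin{enumerate}
\item If $a+b=0$, then $a=b=0$.
\item If $\sum_i a_i=\sum_j b_j$, there are $c_{ij}$ with
      $a_i=\sum_jc_{ij}$ and $b_j=\sum_ic_{ij}$.
\item Connected elements are additively cancellable.
\item The element $1$ is additively cancellable.
\item If $ab=1$, then $a=b=1$.
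\end{enumerate}
He left open how to complete the list.

\begin{prb}[\cite{Sch}]\label{prb}
Which further properties characterize Burnside rigs?
\end{prb}

Neighbouring problems have simple answers. For addition alone, Dobbertin
showed that (1) and (2) suffice to realize a countable monoid by measures on
Boolean algebras \cite{Dob}. For stable categories, Levy showed that every
reduced commutative ring is the Grothendieck ring of a rigid braided monoidal
one \cite{Lev}. On the other hand, Wehrung showed that Dobbertin's theorem
fails in cardinality $\aleph_2$ \cite{Weh1}, and developed a general method
for proving that the range of a functor is not an elementary class
\cite{Weh2}. His counterexamples are uncountable.

We show that the list cannot be completed, even for countable rigs. Let $\Rig$
be the Polish space of rig structures on the set $\NN$. An analytic set is
\emph{complete} if every analytic subset of a Polish space is its preimage
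under a Borel map. Such a set is not Borel.

\begin{mainthm}{A}\label{A}
The Burnside rigs form a complete analytic subset of $\Rig$. In particular,
there is no set of first-order sentences, and no sentence of
$L_{\omega_1\omega}$, whose countable models are exactly the countable
Burnside rigs.
\end{mainthm}

The logic $L_{\omega_1\omega}$ allows countable conjunctions and disjunctions,
so this also rules out conditions that quantify over integers, polynomials or
finite sequences of elements. The theorem remains true if one considers only
additively cancellative rigs in which $1$ is connected. It also remains true
if distributive categories are replaced by extensive categories with finite
products.

Burnside rigs are closed under ultraproducts. The next result shows that the
property of being one does not descend from an ultrapower.

\begin{mainthm}{B}\label{B}
There is a countable rig which has a Burnside rig as an ultrapower, but is not
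the rig of isomorphism classes of any extensive category with finite products.
\end{mainthm}

Our obstruction comes from the diagonal $X\to X\times X$, which the rig does
not record. Its simplest form already shows that Schanuel's five properties
are insufficient.

\begin{prop}\label{easy}
The rig $\NN[x,y]/(x^2=2y)$ satisfies (1)--(5) and is not a Burnside rig.
\end{prop}

For the theorems, we use connected elements $x_i$ with $x_i^2=a_i^0+a_i^1$,
arranged so that either summand could be the one containing the diagonal. A
category realizing the rig must choose one for each $i$. We impose linear
equations on these choices, and let the equations vary over a compact space.
The rig is then a Burnside rig exactly when the equations have a continuous
solution.

\section{The rigs}

In this section we attach a rig to a system of linear equations over $\FF_2$,
and determine when it is a Burnside rig.

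We use some standard facts about an extensive category \cite{CLW}. An object
with a map to $0$ is initial. Inclusions of summands are monic, and
decompositions into summands pull back along arbitrary maps. In particular,
the intersection of two summands is a summand of each. If finite products
exist, they distribute over sums, so that $B(\cC)$ is defined.

\begin{proof}[Proof of Proposition \ref{easy}]
The rig is additively free on the monomials $y^n$ and $xy^n$, which gives
(1)--(4). It is graded, has no zero divisors, and is $\NN$ in degree zero,
which gives (5).

Suppose that an object $X$ has class $x$, and write $X^2=A+A'$ with both
summands nonzero. Since $X$ is connected, we may assume that the diagonal
lands in $A$. Pulling back along the projections
$p_{12},p_{13}:X^3\to X^2$ divides $X^3$ into four summands. The four maps
$A'\to X^3$ sending $(u,v)$ to
\[(u,u,u),\quad (u,u,v),\quad (u,v,u),\quad (u,v,v)\]
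land in different summands, so all four are nonzero. But $x^3=2xy$ is a sum of
only two basis elements.
\end{proof}

We need two ways of producing distributive categories. The first lemma is the
analogue of the closure properties of $K_0$ used in \cite{Lev}.

\begin{lem}\label{closure}
Distributive categories are closed under products, ultraproducts, and filtered
colimits along functors preserving finite limits and sums. The construction
$B$ commutes with these operations.
\end{lem}

\begin{proof}
Products are clear. In a filtered colimit, any finite collection of objects,
maps and equations comes from some stage. Thus finite limits and sums are
computed at a stage, and two objects are isomorphic exactly when they become
so at a stage. The functor $\cC_{/X}\times\cC_{/Y}\to\cC_{/X+Y}$ is a filtered
colimit of equivalences. Finally, an ultraproduct is a filtered colimit of
products.
\end{proof}

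For a rig $R$, let $R^+$ be $\NN\times R$ with componentwise addition and
\[(n,r)(n',r')=(nn',\,nr'+n'r+rr').\]

\begin{lem}\label{plus}
If $R$ is a Burnside rig, then so is $R^+$.
\end{lem}

\begin{proof}
Let $R=B(\cC)$. The functor $\Delta$ sending a finite set $S$ to
$\sum_S1\in\cC$ preserves finite limits and sums. So in the category of
triples $(S,Y,u:\Delta S\to Y)$ these are computed componentwise, and this
category is distributive.

Let $\cC^+$ be the full subcategory where $u$ is the inclusion of a summand.
It is closed under finite sums and products. It is also closed under
equalizers. Indeed, given two maps $(S,Y,u)\to(S',Y',u')$ with
$Y=\Delta S+X$, their equalizer on $Y$ is the sum of the equalizers on
$\Delta S$ and on $X$. As $u'$ is monic, the first of these is $\Delta$ of the
equalizer of $S\rightrightarrows S'$. Hence $\cC^+$ is distributive, and
$(S,\Delta S+X)\mapsto(|S|,[X])$ is an isomorphism $B(\cC^+)\cong R^+$.
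\end{proof}

We now build the basic categories. The Dedekind domain $D=\ZZ[\sqrt{-5}]$ has
class group of order two, generated by $L=(2,1+\sqrt{-5})$, and $L^2=(2)$.
Make $D\oplus L$ into a $\ZZ/2$-graded ring using the pairing
$L\times L\to D$, $(u,v)\mapsto uv/2$. Let $\cP$ be the category of graded
modules over this ring which are finitely generated and torsion-free over $D$.
It is additive and has kernels, so it has finite limits. Exchanging the two
degrees is a strict involution $\sigma$ of $\cP$.\footnote{We use a small
$\sigma$-stable model of $\cP$ with a single zero object.}

Taking the degree zero part identifies $\cP$ with the category of finitely
generated projective $D$-modules, and identifies $\sigma$ with $L\otimes_D-$.
By Steinitz's theorem, the objects of $\cP$ are classified by their rank and
determinant. These form a pair $(n,\epsilon)\in\NN\times\FF_2$, subject only
to $\epsilon=0$ when $n=0$. Products add the pairs, and
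$\sigma(n,\epsilon)=(n,\epsilon+n)$.

Let $\cQ$ be the category of sequences $(P_i)_{i\in\NN}$ in $\cP$ with almost
all terms zero. Let $M$ be its monoid of isomorphism classes under product,
written additively. The profinite group $G=\FF_2^{\NN}$ acts strictly on
$\cQ$, with $g$ acting by $\sigma^{g_i}$ on the $i$th term. On $M$ this is
\[g\cdot(n_i,\epsilon_i)_i=(n_i,\epsilon_i+g_in_i)_i.\]

\begin{dfn}
For a closed subgroup $H\leq G$, let $\cC_H$ be the following category. An
object is a finite continuous $H$-set $S$ with a family $(P_s)_{s\in S}$ in
$\cQ$ such that $P_{hs}=hP_s$, and such that $h_i=0$ whenever $hs=s$ and
$P_{s,i}\neq0$. A morphism is an $H$-map $f:S\to S'$ with maps
$\phi_s:P_s\to P'_{f(s)}$ such that $\phi_{hs}=h\phi_s$.
\end{dfn}

Suppose that $K\leq H$ is open, that $m=(n_i,\epsilon_i)_i\in M$, and that
$k_i=0$ whenever $k\in K$ and $n_i\neq0$. We write $\langle K,m\rangle$ for
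the class of an object with $S=H/K$ whose value at the identity coset has
class $m$.

\begin{lem}\label{basic}
The category $\cC_H$ is distributive. Its Burnside rig is additively free on
the classes $\langle K,m\rangle$, where
$\langle K,m\rangle=\langle K',m'\rangle$ exactly when $K=K'$ and
$m'\in Hm$. The product is
\begin{equation}\label{prod}
\langle K,m\rangle\langle K',m'\rangle
=\sum_{h\in H/(K+K')}\langle K\cap K',\,m+hm'\rangle.
\end{equation}
For closed $H'\leq H$, the forgetful functor $\cC_H\to\cC_{H'}$ preserves
finite limits and sums, and induces
\begin{equation}\label{res}
\res\langle K,m\rangle=\sum_{h\in H/(K+H')}\langle K\cap H',\,hm\rangle.
\end{equation}
\end{lem}

\begin{proof}
Sums are disjoint unions, and extensivity is inherited from $H$-sets. The
terminal object is a point with value $0$. To form a pullback, take the
pullback $S\times_{S''}S'$ of $H$-sets, and place at $(s,s')$ the pullback
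$P_s\times_{P''_{s''}}P'_{s'}$ in $\cQ$, where $s''$ is the common image.
If its $i$th term is nonzero, then so is $P_{s,i}$ or $P'_{s',i}$. Hence the
condition on stabilizers holds, and the pullbacks in $\cQ$ can be chosen at one
point of each orbit and translated to the others. The universal property holds
pointwise, and the induced maps are equivariant by uniqueness.

These constructions commute with restriction. The remaining claims follow by
decomposing $H$-sets into orbits, using that $H$ is abelian.
\end{proof}

The rigs $B(\cC_H)$ have extra symmetries. For $g\in G$, define
\[\tau_g(n_i,\epsilon_i)_i=
\Big(n_i,\ \epsilon_i+g_i\binom{n_i}{2}\Big)_i.\]
This is an action of $G$ on the set $M$, though not by monoid maps. It
preserves ranks and commutes with the first action. Hence
$\tau_g\langle K,m\rangle=\langle K,\tau_gm\rangle$ defines an additive action
of $G$ on each $B(\cC_H)$, which commutes with restriction by \eqref{res}.

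\begin{dfn}
A \emph{block coset} is a subset $F\subseteq G$ defined by equations
$\sum_{i\in I}g_i=c_I$, where $I$ runs over a finite family of pairwise
disjoint, nonempty, finite subsets of $\NN$, called its blocks. It is a coset
of the \emph{block subgroup} defined by the equations $\sum_{i\in I}g_i=0$.
\end{dfn}

\begin{lem}\label{mult}
If $H$ is a block subgroup and $g\in H$, then $\tau_g$ is a rig automorphism
of $B(\cC_H)$.
\end{lem}

\begin{proof}
Clearly $\tau_g$ fixes $1$. Let $m,m'\in M$ have ranks $n_i,n_i'$. We claim
that there are $k,k'\in H$ with
\begin{equation}\label{solve}
k_in_i+k_i'n_i'=g_in_in_i'\quad\text{in $\FF_2$, for all $i$.}
\end{equation}
Outside the blocks, take $k_i=g_in_i'$ and $k'_i=0$. Now let $I$ be a block.
If $n_j$ is even for some $j\in I$, take $k'=0$ on $I$, take $k_i=g_in_i'$ for
$i\in I\setminus\{j\}$, and choose $k_j$ so that $\sum_{i\in I}k_i=0$. If some
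$n'_j$ is even, exchange the roles of $k$ and $k'$. If all the ranks $n_i,n'_i$
on $I$ are odd, take $k=g$ and $k'=0$ on $I$, which is allowed since $g\in H$.
This proves the claim.

Since $\binom{n+n'}2=\binom n2+\binom{n'}2+nn'$, equation \eqref{solve} gives
\[\tau_g(m+hm')=k\,\tau_gm+(h+k')\,\tau_gm'\]
for every $h\in H$. The right side lies in the $H$-orbit of
$\tau_gm+(h+k+k')\tau_gm'$. Translation by $k+k'$ permutes $H/(K+K')$, so
\eqref{prod} shows that $\tau_g$ is multiplicative.
\end{proof}

Let $F$ be a coset of the block subgroup $H$. Choose $g\in F$, and let $B_F$
be the additive monoid $B(\cC_H)$ with the multiplication
\[(r,r')\longmapsto\tau_g(\tau_gr\cdot\tau_gr').\]
By Lemma \ref{mult}, this does not depend on $g$. Thus each $g\in F$ gives an
isomorphism of rigs $\tau_g:B_F\cong B(\cC_H)$. If $F'\subseteq F$ are block
cosets, then choosing $g\in F'$ shows that $\res:B_F\to B_{F'}$ is a rig
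homomorphism. By \eqref{prod} and \eqref{res}, products and restrictions of
nonzero elements are nonzero.

Let $K_i=\{g\in G:g_i=0\}$, and let $(n,\epsilon)^{(i)}\in M$ be the sequence
with $(n,\epsilon)$ in position $i$ and zero elsewhere. In $B_G=B(\cC_G)$, put
\[x_i=\langle K_i,(1,0)^{(i)}\rangle,\qquad
a_i^s=\langle K_i,(2,s)^{(i)}\rangle\quad(s\in\FF_2).\]
Then $x_i^2=a_i^0+a_i^1$ by \eqref{prod}. We use the same names for the images
of these elements in every $B_F$.

Let $I$ be a block of $F$. We say that an element of $B_F$ has
\emph{$I$-type} $(n,p)$ if each basis element
$\langle K,(n_i,\epsilon_i)_i\rangle$ occurring in it has $n_i=n$ for all
$i\in I$, and $\sum_{i\in I}\epsilon_i=p$. This is well defined, since
$h\in H$ changes that sum by $n\sum_{i\in I}h_i=0$. For the same reason, types
are preserved by restriction to a smaller block coset having $I$ as a block.
A nonzero element has at most one $I$-type, and types pass to summands.

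\begin{lem}\label{type}
Let $F$ be a block coset, with equation $\sum_{i\in I}g_i=c$ on the block $I$.
The following hold in $B_F$.
\begin{enumerate}
\item Each basis element occurring in $\prod_{i\in I}x_i$ has $I$-type
      $(1,p)$ for some $p$.
\item If $z$ has $I$-type $(1,p)$, then $z^2$ has $I$-type $(2,c)$.
\item The product $\prod_{i\in I}a_i^{s_i}$ has $I$-type
      $(2,\sum_{i\in I}s_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Ranks are preserved by restriction and add under multiplication, giving (1).
Choose $g\in F$. The map $\tau_g$ fixes coordinates of rank one, and adds
$g_i$ to the determinant of an $i$th coordinate of rank two. So in (2),
$\tau_gz$ has type $(1,p)$. By \eqref{prod}, its square in $B(\cC_H)$ has type
$(2,p+p)=(2,0)$, and applying $\tau_g$ gives type $(2,c)$.

For (3), note that $\tau_ga_i^{s}=a_i^{s+g_i}$, and that the first action of
$G$ fixes coordinates of rank two. So in the product of the
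$\tau_ga_i^{s_i}$ in $B(\cC_H)$, every basis element has $i$th coordinate
$(2,s_i+g_i)$ for $i\in I$. Applying $\tau_g$ changes this to $(2,s_i)$.
\end{proof}

Next we let the coset vary. Fix a nonempty, compact, metrizable, totally
disconnected space $\Omega$.

\begin{dfn}
A \emph{system} $\Sigma$ on $\Omega$ is a sequence of triples
$(U_j,I_j,c_j)_{j\in\NN}$, where $U_j\subseteq\Omega$ is clopen,
$I_j\subseteq\NN$ is finite and nonempty, and $c_j\in\FF_2$. For $j\neq j'$ we
require that $U_j\cap U_{j'}=\emptyset$ or $I_j\cap I_{j'}=\emptyset$. A
\emph{solution} is a continuous map $g:\Omega\to G$ with
$\sum_{i\in I_j}g_i(\omega)=c_j$ for all $j$ and all $\omega\in U_j$.
\end{dfn}

Given a system, let $F_N(\omega)$ be the block coset defined by the equations
with $j<N$ and $\omega\in U_j$, and let $H_N(\omega)$ be its block subgroup.
Both are locally constant in $\omega$. Let $R_N$ be the rig of locally
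constant functions $r$ on $\Omega$ with $r(\omega)\in B_{F_N(\omega)}$.
Pointwise restriction gives homomorphisms $R_N\to R_{N+1}$, and we set
\[R_\Sigma=\varinjlim_N R_N.\]
All these rigs are countably infinite and additively cancellative. Constant
functions in $R_0$ give elements $x_i,a_i^s\in R_\Sigma$ with
$x_i^2=a_i^0+a_i^1$.

Each $r\in R_\Sigma$ has a clopen support
$\supp r=\{\omega:r(\omega)\neq0\}$, which does not depend on the stage at
which $r$ is represented. The support of a sum is the union of the supports,
and the support of a product is their intersection.

\begin{thm}\label{core}
For a system $\Sigma$, the following are equivalent.
\begin{enumerate}
\item $\Sigma$ has a solution.
\item $R_\Sigma^+$ is a Burnside rig.
\item $R_\Sigma^+\cong B(\cC)$ for an extensive category $\cC$ with finite
      products.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that (1) implies (2). For each finite clopen partition of
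$\Omega$ on whose parts $H_N$ is constant, form the product of the categories
$\cC_{H_N(U)}$ over the parts $U$. Let $\cC_N$ be the colimit of these
products under refinement. By Lemma \ref{closure}, $\cC_N$ is distributive,
and $B(\cC_N)$ is the rig of locally constant functions with values in
$B(\cC_{H_N(\omega)})$. Restriction gives functors $\cC_N\to\cC_{N+1}$
preserving finite limits and sums.

Let $g$ be a solution, so that $g(\omega)\in F_N(\omega)$ for all $N$ and
$\omega$. If $r$ is locally constant, then so is
$\omega\mapsto\tau_{g(\omega)}r(\omega)$, since only finitely many coordinates
of $g$ affect it. This defines isomorphisms $R_N\cong B(\cC_N)$ commuting with
restriction. Hence $R_\Sigma\cong B(\varinjlim\cC_N)$, and Lemma \ref{plus}
gives (2).

Clearly (2) implies (3), so assume (3). We identify $R_\Sigma$ with
$\{0\}\times R_\Sigma\subseteq B(\cC)$, which is closed under sums, products
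and summands. All objects below have their classes in this subset, so they
have supports. We will use that
\begin{equation}\label{supp}
\text{if there is a map $Z\to C$, then $\supp Z\subseteq\supp C$.}
\end{equation}
To see this, let $E$ represent the function that is $1$ outside $\supp C$ and
$0$ on it. Then $Z\times E$ maps to $C\times E=0$, so $Z\times E=0$.

Choose objects $X_i$ of class $x_i$, and decompositions
$X_i\times X_i=A_i^0+A_i^1$ with $[A_i^s]=a_i^s$. Pulling back along the
diagonal gives $X_i=X_i^0+X_i^1$, where the diagonal maps $X_i^s$ into
$A_i^s$. Let $g_i:\Omega\to\FF_2$ be the indicator function of the clopen set
$\supp X_i^1$. Then $g=(g_i)$ is continuous. We claim that it is a solution.

Fix a triple $(U,I,c)$ of $\Sigma$ and a point $\omega\in U$, and put
$s_i=g_i(\omega)$. Since $\supp X_i=\Omega$, we have
$\omega\in\supp X_i^{s_i}$ for every $i$. Thus $\omega$ lies in the support of
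the summand $W=\prod_{i\in I}X_i^{s_i}$ of $X=\prod_{i\in I}X_i$. Choose $N$
so large that $I$ is a block of $F_N(\omega)$ and $[W]$ is represented in $R_N$
by a summand of $\prod_{i\in I}x_i$. Splitting off one basis element over a
small clopen neighbourhood of $\omega$, we obtain a summand $z$ of $[W]$ such
that $z(\omega)$ is a basis element. By Lemma \ref{type}(1), $z(\omega)$ has
$I$-type $(1,p)$ for some $p$, and it keeps this type at all later stages.
Let $Z$ be a summand of $W$ with class $z$.

Both $Z\times Z$ and $A=\prod_{i\in I}A_i^{s_i}$ are summands of
\[X\times X\cong\prod_{i\in I}(X_i\times X_i).\]
Let $C$ be their intersection. The diagonal of $X$ maps $Z$ into both
$Z\times Z$ and $A$, hence into $C$. By \eqref{supp}, $\omega\in\supp C$.
At a sufficiently late stage, $[C](\omega)$ is therefore a nonzero common
summand of $z(\omega)^2$ and $\prod_{i\in I}a_i^{s_i}$. By Lemma \ref{type},
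it has $I$-type $(2,c)$ and also $I$-type $(2,\sum_{i\in I}s_i)$. Hence
$\sum_{i\in I}g_i(\omega)=c$, as claimed.
\end{proof}

The rigs $R_\Sigma^+$ have connected unit. However, those used below have zero
divisors and are not additively free, so our results leave the following
special case of Problem \ref{prb} open.

\begin{qst}
Do the Burnside rigs form a Borel set among countable rigs without zero
divisors, or among countable rigs that are additively free?
\end{qst}

\section{Trees and ultrapowers}

We now show that solving a system is as hard as finding a branch through a
tree, and deduce Theorems \ref{A} and \ref{B}. A \emph{tree} is a nonempty set
of finite sequences of natural numbers that is closed under initial segments.
Trees form a Polish space, in which those with an infinite branch form a
complete analytic set \cite[27.1]{Kec}.

Let $\NN'=\{0',1',\dots\}$ be a second copy of $\NN$. From now on $\Omega$ is
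the space of sequences $(\omega_k)_{k\in\NN}$ in the one-point
compactification $\NN\sqcup\NN'\sqcup\{\infty\}$, with the product topology.

Let $T$ be a tree. Call a finite sequence $a\in\NN^l$ \emph{good} if some
$t\in T$ of length $l$ has $t_k\leq a_k$ for all $k<l$. Call $a$
\emph{critical} if it is not good but all its proper initial segments are.
The empty sequence is good. Let $\Sigma_T$ consist of the following equations.
\begin{enumerate}
\item[(a)] For $k,n\in\NN$, the equation $g_k=0$ on the set
           $\{\omega:\omega_k=n'\}$.
\item[(b)] For each critical $a\in\NN^l$, the equation
           $g_0+\dots+g_{l-1}=1$ on the set of $\omega$ beginning with $a$.
\end{enumerate}
For nonempty $a$ that is not critical, we impose the equation in (b) on the
empty set. The equations are then indexed by a set independent of $T$, which
we enumerate once and for all.

\begin{prop}\label{tree}
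$\Sigma_T$ is a system. It has a solution if and only if $T$ has an infinite
branch.
\end{prop}

\begin{proof}
Two equations of kind (a) have either different variables or disjoint domains.
No critical sequence extends another, so equations of kind (b) have disjoint
domains. If the domains of an equation (a) and an equation (b) meet, then
$k\geq l$. Thus $\Sigma_T$ is a system.

Let $b$ be a branch. Set $g_k(\omega)=1$ if $k$ is the least index with
$\omega_k\in\{0,\dots,b_k-1\}$, and $g_k(\omega)=0$ otherwise. Each $g_k$ is
continuous, and the equations (a) hold. If $a\in\NN^l$ is critical, then
$a_k<b_k$ for some $k<l$. So if $\omega$ begins with $a$, exactly one of
$g_0(\omega),\dots,g_{l-1}(\omega)$ is $1$. Hence $g$ is a solution.

Conversely, let $g$ be a solution. The clopen set $g_k^{-1}(1)$ contains no
point with $\omega_k\in\NN'$. Every point with $\omega_k=\infty$ is a limit of
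such points, so it contains none of these either. Its projection to the $k$th
coordinate is therefore a compact, hence finite, subset of $\NN$. Choose
$f_k\in\NN$ outside this subset. The point $f=(f_k)_k\in\Omega$ has $g(f)=0$,
so by (b) no initial segment of $f$ is critical. Thus all its initial segments
are good. The subtree $\{t\in T:t_k\leq f_k\text{ for all }k\}$ is then
infinite and finitely branching, and has an infinite branch by K\H{o}nig's
lemma.
\end{proof}

\begin{lem}\label{borel}
There is a Borel map from trees to $\Rig$ sending $T$ to a copy of
$R_{\Sigma_T}^+$.
\end{lem}

\begin{proof}
Whether a given sequence is critical depends on the membership in $T$ of only
finitely many sequences. So the first $N$ equations of $\Sigma_T$, which
determine $R_N$, are a locally constant function of $T$. For each possible
finite list of equations, fix an enumeration of the resulting rig.

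The elements of $R^+_{\Sigma_T}$ are now named by $\NN^3$, where $(n,N,u)$
names the pair consisting of $n$ and the $u$th element of $R_N$. For fixed
names $\alpha,\beta,\gamma$, each of the conditions $\alpha=\beta$,
$\alpha+\beta=\gamma$ and $\alpha\beta=\gamma$ is open in $T$, since it holds
exactly when it holds at some stage. Choosing the first name of each element,
and listing these names in order, gives the required Borel map.
\end{proof}

We can now prove the two theorems of the introduction, which we restate.

\begin{mainthm}{A}
The Burnside rigs form a complete analytic subset of $\Rig$. In particular,
there is no set of first-order sentences, and no sentence of
$L_{\omega_1\omega}$, whose countable models are exactly the countable
Burnside rigs.
\end{mainthm}

\begin{mainthm}{B}
There is a countable rig which has a Burnside rig as an ultrapower, but is not
the rig of isomorphism classes of any extensive category with finite products.
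\end{mainthm}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Consider structures consisting of a category $\cC$, a rig $R$, and a map from
the objects of $\cC$ to $R$. A single first-order sentence $\theta$ says that
$\cC$ is distributive and that the map induces an isomorphism
$B(\cC)\cong R$. If $R$ is a countable Burnside rig, the downward
L\"owenheim--Skolem theorem gives such a structure with the same $R$ and with
$\cC$ countable. Hence the Burnside rigs in $\Rig$ are the projection of a
Borel set, and so are analytic.

By Theorem \ref{core} and Proposition \ref{tree}, their preimage under the map
of Lemma \ref{borel} is the set of trees with an infinite branch. So they are
complete analytic. The models in $\Rig$ of a sentence of $L_{\omega_1\omega}$
form a Borel set, by induction on formulas. A set of first-order sentences in
the language of rigs is countable, so its conjunction is such a sentence. This
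proves Theorem \ref{A}. The variants stated after it follow in the same way,
using Theorem \ref{core}(3) and the fact that each $R_\Sigma^+$ is additively
cancellative with connected unit.

For Theorem \ref{B}, let $\Theta$ be the set of first-order sentences true in
all Burnside rigs. The trees $T$ for which $R_{\Sigma_T}^+$ satisfies $\Theta$
form a Borel set containing every tree with an infinite branch. As the latter
do not form a Borel set, there is a tree $T$ with no infinite branch such that
$R=R_{\Sigma_T}^+$ satisfies $\Theta$. By Theorem \ref{core} and Proposition
\ref{tree}, $R$ does not come from an extensive category with finite products.

On the other hand, each sentence true in $R$ is true in some Burnside rig,
since otherwise its negation would belong to $\Theta$. By the ultraproduct
form of the compactness theorem, $R$ is elementarily equivalent to an
ultraproduct $R'$ of Burnside rigs. The Keisler--Shelah theorem \cite{She}
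says that elementarily equivalent structures have isomorphic ultrapowers. So
some ultrapower of $R$ is an ultrapower of $R'$, and this is a Burnside rig by
Lemma \ref{closure}.
\end{proof}

\begin{rmk}
The theory $\Theta$ is recursively enumerable, since it consists of the
consequences of $\theta$ in the language of rigs. It does characterize Burnside
rigs among countable recursively saturated rigs. Indeed, such a structure can
be expanded to a model of any sentence consistent with its theory \cite{BS}.
\end{rmk}

\begin{rmk}
Finitely many equations of a system always have a locally constant solution,
so each $R_N$ is a Burnside rig. Thus Burnside rigs are not closed under
sequential colimits of rigs, in contrast with Lemma \ref{closure}. When
$\Sigma$ has no solution, the categories realizing the $R_N$ cannot be chosen
compatibly.
\end{rmk}

\end{document}
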